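\documentclass[12pt]{amsart}
\title[Kleinian groups with Schottky limit sets]{Local rigidity for finitely generated Kleinian groups with Schottky limit sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{30F40, 30C62, 52C25}

\usepackage{amsmath, amssymb, amsthm}
\newcommand\C{{\mathbb C}}
\newcommand\D{{\mathbb D}}
\newcommand\hC{{\hat{\mathbb C}}}
\newcommand\dee{\partial}
\newcommand\no{\noindent}
\renewcommand\:{\colon}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\begin{document}

\begin{abstract}
Let $G$ and $\tilde G$ be Kleinian groups whose limit sets $S$ and $\tilde S$ are complements of disjoint round discs. Merenkov proved that if both groups are convex cocompact and no two discs touch, then a quasiregular map from a connected open subset of $S$ to $\tilde S$ extends to a M\"obius transformation of $S$ onto $\tilde S$. We show that it suffices for one of the two groups to be finitely generated, with no condition on the other. We also allow the discs to touch. In that case the map is piecewise M\"obius away from its critical points, with breaks at a discrete set of tangency points.

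The statement for arbitrary Kleinian groups is false. We construct an infinitely generated group whose limit set is a round Sierpi\'nski carpet of measure zero with a two-to-one quasiregular self-map.
\end{abstract}

\maketitle

\section{Preliminaries}\label{s:Intro}

\no
We write $d$ for the chordal metric on the Riemann sphere $\hC$ and $\D$ for the unit disc. All M\"obius, quasiconformal and quasiregular maps preserve orientation. A \emph{disc} is a round disc, open unless stated otherwise. Composition of maps is denoted by juxtaposition.

\subsection{Kleinian groups}\label{SS:KG}
A \emph{Kleinian group} is a discrete group $G$ of M\"obius transformations. Its limit set is denoted by $\Lambda(G)$, and $\Omega(G)=\hC\setminus\Lambda(G)$. If $G$ is non-elementary, then $\Lambda(G)$ is perfect, every orbit in $\Lambda(G)$ is dense in it, and so is the set of attracting fixed points of loxodromic elements.

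We need two theorems about a finitely generated non-elementary group $G$ with $\Lambda(G)\ne\hC$. By the Ahlfors finiteness theorem~\cite{Ah64}, the quotient $\Omega(G)/G$ has finitely many components, each of finite hyperbolic area. By the work of Canary~\cite{Ca93} and the tameness theorem~\cite{Ag04, CG06}, the set $\Lambda(G)$ has measure zero.

We call a non-elementary Kleinian group $G$ \emph{peripherally finite} if $\Lambda(G)$ has measure zero, every component of $\Omega(G)/G$ has finite area, and all but finitely many of these components are compact. The two theorems show that the finitely generated groups above are peripherally finite.

\subsection{Schottky sets}\label{SS:SS}
As in~\cite{BKM09}, a \emph{Schottky set} $S$ is the complement in $\hC$ of at least three pairwise disjoint open discs, which we call its \emph{holes}. The closures of two holes may meet, and their common point is then a \emph{tangency point} of $S$. No point lies in the closures of three holes, and only finitely many holes exceed a given diameter. The set $S$ is connected, and so is its intersection with any disc~\cite[Section~2]{BKM09}. If $S$ has empty interior and no tangency points, then it is a Sierpi\'nski carpet, and in particular it has no local cut points~\cite{Wh58}.

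We use the rigidity theorem of Bonk, Kleiner and Merenkov and the uniformization theorem of Bonk in the following forms.

\begin{thmA}[{\cite[Theorem~1.1]{BKM09}}]
Let $S$ be a Schottky set of measure zero and let $\Phi$ be a quasiconformal homeomorphism of $\hC$. If $\Phi(S)$ is a Schottky set, then $\Phi$ agrees on $S$ with a M\"obius transformation.
\end{thmA}

A $K$-\emph{quasidisc} is the image of a disc under a $K$-quasiconformal homeomorphism of $\hC$. The modulus of the ring $\{1<|z|<R\}$ is $(\log R)/2\pi$.

\begin{thmB}[{\cite[Theorem~1.1]{Bo11}}]
Let $\mathcal B$ be a family of $K$-quasidiscs with pairwise disjoint closures. Suppose that the ring $\hC\setminus(\bar B\cup\bar B')$ has modulus at least $1/K$ for all distinct $B,B'\in\mathcal B$. Then some quasiconformal homeomorphism of $\hC$ takes every member of $\mathcal B$ to a disc.
\end{thmB}

Bonk assumes a lower bound for the relative distances between the boundary curves. It follows from our lower bound for the moduli by the Loewner property of $\hC$.

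\subsection{Quasiregular maps}
A map of an open subset of $\hC$ into $\hC$ is \emph{quasiregular} if on each component it is a quasiconformal homeomorphism followed by a non-constant holomorphic map, with a common bound on the dilatations. We refer to~\cite{LV73} for the standard facts about such maps.

Let $X,\tilde X\subseteq\hC$ be compact and let $A$ be a non-empty relatively open subset of $X$. Following~\cite{Me14a}, we call $f\:A\to\tilde X$ \emph{quasiregular} if it is open in the relative topologies and has a quasiregular extension to a neighborhood of $A$ in $\hC$. We fix one such extension and write $\crit(f)$ for the set of points of $A$ at which it is not locally injective. This set has no accumulation point in $A$.

\subsection{Statement of results}\label{SS:SR}
Merenkov~\cite[Theorem~1.1]{Me14a} considered two Kleinian groups that act cocompactly on triples on their limit sets, these being Schottky sets without tangency points. He showed that a quasiregular map from a connected open piece of one limit set to the other is the restriction of a M\"obius transformation between them. Such groups are convex cocompact, and hence finitely generated. Our main result removes cocompactness, removes every assumption on one of the groups, and admits tangencies.

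\begin{theorem}\label{T:Main}
Let $G$ and $\tilde G$ be Kleinian groups whose limit sets $S$ and $\tilde S$ are Schottky sets, and suppose that at least one of the groups is finitely generated. Let $f\:A\to\tilde S$ be a quasiregular map on an open subset $A$ of $S$.
\begin{enumerate}
\item[(i)] If $S$ has no tangency points and $A$ is connected, then $f$ is the restriction of a M\"obius transformation that takes $S$ onto $\tilde S$.
\item[(ii)] In general, there is a set $E\subseteq A\setminus\crit(f)$ of tangency points, with no accumulation point in $A\setminus\crit(f)$, such that on each component of $A\setminus(\crit(f)\cup E)$ the map $f$ is the restriction of a M\"obius transformation that takes $S$ onto $\tilde S$.
\end{enumerate}
\end{theorem}

Thus cusps, degenerate ends and circle packings are all allowed. Finite generation enters only through the two theorems of Subsection~\ref{SS:KG}, and what we prove is the following stronger statement.

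\begin{theorem}\label{T:PF}
The conclusions of Theorem~\ref{T:Main} hold whenever at least one of $G$ and $\tilde G$ is peripherally finite.
\end{theorem}

This covers many infinitely generated groups. For instance, one can glue infinitely many copies of finitely many compact hyperbolic 3-manifolds along isometric totally geodesic boundary components, leaving a boundary component of each copy free.

It is natural to ask whether any hypothesis on the groups is needed. The next theorem shows that one is, even when $G=\tilde G$ and the limit set has measure zero.

\begin{theorem}\label{T:Ex}
There exist a Kleinian group whose limit set $S$ is a Schottky set of measure zero without tangency points, and a quasiregular map $Q\:\hC\to\hC$ of degree two, such that $Q^{-1}(S)=S$ and $Q$ has no critical points in $S$.
\end{theorem}

The restriction $Q|_S$ is a two-to-one quasiregular self-map of $S$. Since $S$ is connected, it cannot be locally M\"obius at every point. So local rigidity fails for this set even among injective maps.

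Theorem~\ref{T:Main} also has a version for carpets that are not round. In it, nothing is assumed about the shape of the second limit set.

\begin{corollary}\label{C:Carpet}
Let $G$ be a finitely generated Kleinian group whose limit set is a Sierpi\'nski carpet, and let $\tilde G$ be any non-elementary Kleinian group. Then every quasiregular map from a connected open subset of one of the two limit sets to the other extends to a quasiconformal homeomorphism of $\hC$ that takes the one onto the other. If $\tilde G$ is finitely generated as well, this homeomorphism conjugates the actions on the limit sets of finite index subgroups of $G$ and $\tilde G$.
\end{corollary}

The set $E$ in Theorem~\ref{T:Main} cannot be omitted.

\medskip\no
{\bf Example.}
Suppose that a tangency point of $S$ is fixed by a parabolic element of $G$, as happens in the Apollonian gasket. Normalize so that this point is $\infty$, the two holes are $\{\pm\im z>1\}$, and the parabolic element is $z\mapsto z+\tau$ with $\tau>0$. The quasiconformal map
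$$
x+iy\mapsto x+\tau\max\{0,\min\{x,1\}\}+iy
$$
restricts to a quasiregular map of the connected set $S\setminus\{|z|\le2\}$ into $S$. It equals $z$ on one side of $\infty$ and $z+\tau$ on the other.

\medskip

Luo and Ntalampekos~\cite[Corollary~1.6]{LN24} found a gasket limit set with a local quasiregular self-map of degree greater than one. As pointed out in~\cite{Me26}, their map is made of four M\"obius pieces. Part~(ii) shows that this piecewise structure is forced. When there are tangencies we do not decide whether $E$ can accumulate at a critical point.

For maps defined on the whole limit set, rigidity is given by Theorem~A. See Ha\"issinsky and Luo~\cite{HL26} for recent global results on geometrically finite groups. The local theorem in~\cite{Me14a} rests on the differentiability and uniqueness theory of Schottky maps~\cite{Me12, Me14b}, whose uniqueness statements assume local porosity. We use neither that theory nor porosity. Instead we show that the map is M\"obius on the boundary of each small hole, by comparing its rescalings along the Cayley graph of the stabilizer of the hole. Filling in these M\"obius maps then produces a conformal map.

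Two ideas are taken from Merenkov's work. One is to rescale by group elements and show that the rescaled maps stabilize~\cite{Me14a}. The other is to carry a contraction through the local map and iterate the resulting functional equation~\cite{Me14a, Me26}. The filling step is the classical gluing lemma of Bers and Rickman, and the construction in Theorem~\ref{T:Ex} is a variant of Klein combination.

\section{Matching maps and their limits}\label{S:Match}

\no
Let $X,\tilde X\subseteq\hC$ be compact and let $V\subseteq\hC$ be open. We say that a quasiconformal homeomorphism $F$ of $\hC$ \emph{matches $X$ with $\tilde X$ on $V$} if
$$
F(V\cap X)=F(V)\cap\tilde X.
$$
This property passes to open subsets of $V$, and $F^{-1}$ then matches $\tilde X$ with $X$ on $F(V)$.

\begin{lemma}\label{L:Match}
Let $f\:A\to\tilde X$ be quasiregular, with $A$ open in $X$, and let $x\in A\setminus\crit(f)$. Then there are a disc $V$ centered at $x$ and a quasiconformal homeomorphism $F$ of $\hC$ that matches $X$ with $\tilde X$ on $V$ and equals $f$ on $V\cap X$.
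\end{lemma}
\no\emph{Proof.}
The extension of $f$ is quasiconformal near $x$. Hence on a small disc $V_0$ about $x$, with $V_0\cap X\subseteq A$, it agrees with a quasiconformal homeomorphism $F$ of $\hC$. Since $f$ is open, $f(V_0\cap X)=\tilde V\cap\tilde X$ for some open set $\tilde V$. Any disc $V\subseteq V_0\cap F^{-1}(\tilde V)$ centered at $x$ has the required properties.
\qed\medskip

Convergence of compact sets always refers to the Hausdorff metric.

\begin{lemma}\label{L:Disc}
Let $S_n$ and $S$ be Schottky sets with $S_n\to S$. Let $\gamma_n$ be M\"obius transformations with $\gamma_n(S_n)=S_n$ and $\gamma_n\to\id$. Then $\gamma_n=\id$ for all large $n$. In particular, the group of all M\"obius transformations preserving $S$ is discrete.
\end{lemma}
\no\emph{Proof.}
Choose points $a_1,a_2,a_3$ in three different holes of $S$. For large $n$ a fixed neighborhood of $a_i$ lies in a hole of $S_n$, and so this hole is invariant under $\gamma_n$. These three holes of $S_n$ are eventually distinct, since otherwise a limit of them would be a disc that misses $S$ and contains two of the points $a_i$. Finally, the normal forms $z\mapsto\lambda z$ and $z\mapsto z+1$ show that a non-trivial M\"obius transformation cannot have three pairwise disjoint invariant discs.
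\qed\medskip

\begin{lemma}\label{L:Blow}
Let $S$ and $S_n$ be Schottky sets, with $S$ of measure zero. Let $F_n$ be $K$-quasiconformal homeomorphisms of $\hC$ that fix three given points of $S$. Suppose that $F_n$ matches $S$ with $S_n$ outside a non-empty compact set $Y_n$, where $\diam Y_n\to0$. Then $F_n\to\id$ uniformly on $S$, and $S_n\to S$.
\end{lemma}
\no\emph{Proof.}
By compactness it is enough to treat the case where $F_n$ converges uniformly to a quasiconformal homeomorphism $\Phi$, the sets $Y_n$ converge to a point $y$, and $S_n$ converges to a compact set $S'$.

Let $B$ be a hole of $S$ and let $\alpha$ be a compact arc in $\dee B\setminus\{y\}$. Choose a domain $N\subseteq B$ with $\alpha\subseteq\bar N$ and $y\notin\bar N$. For large $n$ the connected set $F_n(N)$ misses $S_n$, so it lies in a hole of $S_n$. The arc $F_n(\alpha)\subseteq S_n$ then lies on the boundary of that hole. In the limit, $\Phi(\alpha)$ lies on a circle. As $\alpha$ was arbitrary, $\Phi(B)$ is a disc. Thus $\Phi(S)$ is a Schottky set, and Theorem~A together with the normalization gives $\Phi=\id$ on $S$.

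We have $S_n\setminus F_n(Y_n)=F_n(S\setminus Y_n)$, and $F_n(Y_n)$ converges to $\Phi(y)$. Hence $S'$ and $S$ agree outside one point. Both are continua with more than one point, and so $S'=S$.
\qed\medskip

\section{The boundary of a single hole}\label{S:Hole}

\no
In this section $G$ is a peripherally finite group whose limit set $S$ is a Schottky set, and $H$ is the group of all M\"obius transformations preserving $S$. For a hole $B$, its stabilizer $G_B$ in $G$ acts on $B$ as a Fuchsian group of finite covolume. In particular $G_B$ is finitely generated and has limit set $\dee B$. For a homeomorphism $u$ of $\hC$ we put
$$
\|u\|=\max_{z\in S}d(u(z),z).
$$

\begin{lemma}\label{L:Approx}
Given holes $B,B'$ and numbers $K\ge1$, $\epsilon>0$, there is $\delta>0$ with the following property. Suppose that a $K$-quasiconformal homeomorphism $F$ of $\hC$ takes $B$ onto $B'$ and matches $S$ with itself outside a compact set of diameter less than $\delta$. Then $\|h^{-1}F\|<\epsilon$ for some $h\in H$.
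\end{lemma}
\no\emph{Proof.}
Suppose that $F_n$ is a counterexample for $\delta=1/n$. Fix three points of $\dee B$, and let $m_n$ be the M\"obius transformation of $B'$ onto $B$ for which $m_nF_n$ fixes these points. By Lemma~\ref{L:Blow},
\begin{equation}\label{E:Conv}
\|m_nF_n\|\to0\quad\text{and}\quad m_n(S)\to S.
\end{equation}

Fix $a\in B$. We claim that the points $m_n^{-1}(a)$ project into a compact subset of $B'/G_{B'}$. If not, then along a subsequence they go out a cusp. So there are parabolic elements $\pi_n\in G_{B'}$ that move $m_n^{-1}(a)$ by hyperbolic distances tending to zero. The parabolic automorphisms $m_n\pi_nm_n^{-1}$ of $B$ move $a$ by the same distances, and therefore converge to the identity. They preserve $m_n(S)$, which contradicts Lemma~\ref{L:Disc}.

By the claim there are $\gamma_n\in G_{B'}$ such that, along a subsequence, $m_n\gamma_n$ converges to a M\"obius transformation $m$. By~\eqref{E:Conv} we have $m(S)=\lim m_n(S)=S$, that is, $m\in H$. The elements $h_n=\gamma_nm^{-1}\in H$ satisfy
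$$
h_n^{-1}F_n=m(m_n\gamma_n)^{-1}(m_nF_n).
$$
Hence $\|h_n^{-1}F_n\|\to0$, a contradiction.
\qed\medskip

The next lemma turns this approximation into an equality. We write $B^*$ for the disc $\hC\setminus\bar B$, and give it its hyperbolic metric.

\begin{lemma}\label{L:Circle}
Given holes $B,B'$ and $K\ge1$, there is $\delta_0>0$ with the following property. Suppose that a $K$-quasiconformal homeomorphism $F$ of $\hC$ takes $B$ onto $B'$ and matches $S$ with itself outside a compact set $Y\subseteq B^*$. Suppose also that
\begin{enumerate}
\item[(a)] $B/G_B$ is compact, or
\item[(b)] the hyperbolic diameter of $Y$ in $B^*$ is less than $\delta_0$.
\end{enumerate}
Then $F$ agrees on $\dee B$ with an element of $H$.
\end{lemma}
\no\emph{Proof.}
Let $\Sigma$ be a finite symmetric generating set of $G_B$, and let $L\ge1$ be a common Lipschitz constant for its elements. Since $H$ is discrete and a M\"obius transformation depends continuously on its values at three points, we can choose $0<\epsilon<(\diam S)/4$ so that, for every homeomorphism $u$,
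\begin{equation}\label{E:Eps}
k\in H,\quad\|u\|<L\epsilon,\quad\|ku\|<\epsilon\qquad\text{imply}\qquad k=\id.
\end{equation}
Let $\delta$ be given by Lemma~\ref{L:Approx}. Call $\gamma\in G_B$ \emph{good} if $\diam\gamma^{-1}(Y)<\delta$. For a good $\gamma$, Lemma~\ref{L:Approx} applies to $F\gamma$. Writing the resulting element of $H$ as $h_\gamma\gamma$, we get $h_\gamma\in H$ with
\begin{equation}\label{E:Label}
\|\gamma^{-1}h_\gamma^{-1}F\gamma\|<\epsilon.
\end{equation}

Suppose that $\gamma$ and $\gamma'=\gamma s$ are both good, where $s\in\Sigma$. Put
$$
u=\gamma'^{-1}h_\gamma^{-1}F\gamma',\qquad k=\gamma'^{-1}h_{\gamma'}^{-1}h_\gamma\gamma'.
$$
Since $s$ preserves $S$, inequality~\eqref{E:Label} for $\gamma$ gives $\|u\|<L\epsilon$. The same inequality for $\gamma'$ says that $\|ku\|<\epsilon$. So $k=\id$ by~\eqref{E:Eps}, that is, $h_{\gamma'}=h_\gamma$. Thus $h_\gamma$ is constant on each component of the subgraph of the Cayley graph spanned by the good elements.

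The group $G_B$ acts on $B^*$ by isometries, and the hyperbolic metric of $B^*$ is at least a constant multiple of $d$. So for a suitable $\delta_0$ every element is good in case~(b). In case~(a) all but finitely many elements are good, because the sets $\gamma^{-1}(Y)$ have a fixed hyperbolic diameter and approach $\dee B$. In this case the Cayley graph has one end. In either case, therefore, there is $h\in H$ such that $h_\gamma=h$ for all but finitely many $\gamma\in G_B$.

Let $\xi\in\dee B$. There are distinct elements $\gamma_n\in G_B$ and a point $\eta$ such that $\gamma_n\to\xi$ locally uniformly in $\hC\setminus\{\eta\}$. Choose $z\in S$ with $d(z,\eta)>2\epsilon$. By~\eqref{E:Label}, for large $n$ we have
$$
h^{-1}F(\gamma_n(z))=\gamma_n(z_n),\quad\text{where }d(z_n,z)<\epsilon.
$$
Both $\gamma_n(z)$ and $\gamma_n(z_n)$ tend to $\xi$. Hence $F(\xi)=h(\xi)$.
\qed\medskip

\section{Proof of Theorems~\ref{T:Main} and~\ref{T:PF}}\label{S:Proof}

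\no
In the two propositions below, $G$, $S$ and $H$ are as in Section~\ref{S:Hole}. We begin with local maps of $S$ to itself.

\begin{proposition}\label{P:Self}
Suppose that $F$ matches $S$ with itself on an open set $V$, and let $x\in V\cap S$. Then the following hold for every sufficiently small disc $W$ centered at $x$.

If $x$ is not a tangency point, then $F$ agrees on $W\cap S$ with an element of $H$. If $x$ is the tangency point of holes $B_1$ and $B_2$, and $W_1,W_2$ are the two components of $W\setminus(\bar B_1\cup\bar B_2)$, then $F$ agrees on each of the sets $\bar W_i\cap S$ with an element of $H$.
\end{proposition}
\no\emph{Proof.}
We may assume that $V$ is a disc. Put $Y=\hC\setminus V$, and let $F$ be $K$-quasiconformal. If $B$ is a hole with $\bar B\subseteq V$, then $B'=F(B)$ is a domain that misses $S$ and has its boundary in $S$. So $B'$ is a hole.

We claim that for every hole $B$ contained in a small enough neighborhood of $x$ there is $h_B\in H$ with $F=h_B$ on $\dee B$. If $B/G_B$ or $B'/G_{B'}$ is compact, this follows from Lemma~\ref{L:Circle}(a), applied to $F$ or to $F^{-1}$. The holes with non-compact quotient form finitely many $G$-orbits. So in the remaining case there are $g,g'\in G$ such that $g^{-1}(B)$ and $g'^{-1}(B')$ belong to a fixed finite list. The map $g'^{-1}Fg$ matches $S$ with itself outside $g^{-1}(Y)$. The hyperbolic diameter of this set in $g^{-1}(B)^*$ equals that of $Y$ in $B^*$, which tends to zero as $B$ shrinks to $x$. Lemma~\ref{L:Circle}(b), which is needed for only finitely many pairs of holes, now proves the claim.

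Let $\mathcal B$ be the family of holes that meet $W$ and do not contain $x$ in their closures. Only finitely many holes exceed a given diameter. So if $W$ is small, the claim applies to every $B\in\mathcal B$. A hole is determined by its boundary, and thus $h_B(B)=F(B)$. Define $\hat F$ to be $h_B$ on each $B\in\mathcal B$, and $F$ elsewhere.

If this change is made in only finitely many holes, the result is a homeomorphism that is $K$-quasiconformal off finitely many circles, and hence everywhere. These homeomorphisms converge uniformly to $\hat F$, because the diameters of the holes $F(B)$ tend to zero. Therefore $\hat F$ is quasiconformal.

Let $W'$ be obtained from $W$ by removing the closed holes that contain $x$. Every point of $W'$ lies in $S$ or in a hole of $\mathcal B$, and $S$ has measure zero. So the dilatation of $\hat F$ equals one almost everywhere in $W'$, and $\hat F$ is conformal there by Weyl's lemma. Each component of $W'$ meets some $B\in\mathcal B$. By the identity theorem, $\hat F=h_B$ on that component and on its closure. It remains to note that $\hat F=F$ on $S$, that $W\cap S$ lies in the closure of $W'$, and that $W'$ is connected unless $x$ is a tangency point.
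\qed\medskip

The second proposition explains why no hypothesis on the other group is needed.

\begin{proposition}\label{P:Spread}
Let $\tilde\Lambda$ be the limit set of a non-elementary Kleinian group $\tilde G$. Suppose that $F$ matches $S$ with $\tilde\Lambda$ on an open set $V$ that meets $S$. Then some quasiconformal homeomorphism of $\hC$ takes $S$ onto $\tilde\Lambda$.
\end{proposition}
\no\emph{Proof.}
Choose a loxodromic element $\tilde g\in\tilde G$ whose attracting fixed point $\tilde a$ lies in $F(V)$. Let $\tilde W$ be a small disc containing $\tilde a$, with $\tilde g(\tilde W)\subseteq\tilde W\subseteq F(V)$. Put
$$
a=F^{-1}(\tilde a),\qquad W=F^{-1}(\tilde W),\qquad u=F^{-1}\tilde gF.
$$
Then $u$ fixes $a\in S$, maps $W$ into itself, and matches $S$ with itself on $W$. Since $F^{-1}$ is H\"older continuous, $d(u^n(z),a)$ tends to zero exponentially fast for every $z\in W$.

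We apply Proposition~\ref{P:Self} to $u$ at $a$, and shrink $\tilde W$ accordingly. Suppose that $a$ is a tangency point, and normalize so that $a=\infty$. At each point of $W\cap S$ the map $u$ agrees with one of two elements of $H$ that fix $\infty$. These elements preserve the strip between the two tangent holes, and so have the form $z\mapsto\pm z+c$. Hence $|u^n(z)|$ grows at most linearly for finite $z\in W\cap S$, which contradicts the exponential convergence.

So $a$ is not a tangency point, and $u$ agrees on $W\cap S$ with a single $h\in H$. The exponential convergence forces $h$ to be loxodromic with attracting fixed point $a$. Let $b$ be its repelling fixed point. The maps
$$
F_n=\tilde g^{-n}Fh^n
$$
have the same dilatation bound as $F$, and all agree with $F$ on the infinite set $W\cap S$. So a subsequence converges uniformly to a quasiconformal homeomorphism $\Phi$. The map $F_n$ matches $S$ with $\tilde\Lambda$ on $h^{-n}(W)$, and these sets eventually contain any compact subset of $\hC\setminus\{b\}$. Hence $\Phi(S\setminus\{b\})=\tilde\Lambda\setminus\{\Phi(b)\}$. Since $S$ and $\tilde\Lambda$ are perfect, $\Phi(S)=\tilde\Lambda$.
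\qed\medskip

\no\emph{Proof of Theorem~\ref{T:PF}.}
Lemma~\ref{L:Match}, applied at any non-critical point, gives a map $F$ that matches $S$ with $\tilde S$ on a disc meeting $S$. We apply Proposition~\ref{P:Spread} to $F$ if $G$ is peripherally finite, and to $F^{-1}$ if $\tilde G$ is. By Theorem~A we obtain a M\"obius transformation $m$ with $m(S)=\tilde S$. Replacing $f$ by $m^{-1}f$, we may therefore assume that $\tilde S=S$ and that $S$ is the limit set of a peripherally finite group.

Let $E$ be the set of points of $A\setminus\crit(f)$ near which $f$ does not agree with an element of $H$. By Lemma~\ref{L:Match} and Proposition~\ref{P:Self}, the set $E$ consists of tangency points. It has no accumulation point in $A\setminus\crit(f)$, because the sets $\bar W_1$ and $\bar W_2$ in that proposition meet only at $x$. Since $S$ is perfect, the element of $H$ that agrees with $f$ near a point of $A\setminus(\crit(f)\cup E)$ is unique, and it is locally constant as a function of the point. This proves~(ii).

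In the setting of~(i) the set $E$ is empty and $S$ is a Sierpi\'nski carpet. As $S$ has no local cut points, $A\setminus\crit(f)$ is connected. So $f$ agrees with one element of $H$ on this set, and by continuity on all of $A$.
\qed\medskip

Theorem~\ref{T:Main} is a special case, by Subsection~\ref{SS:KG}.

\section{Proof of Theorem~\ref{T:Ex}}\label{S:Ex}

\no
We first construct a carpet that is not round, and then apply Theorem~B. The carpet will be completely invariant under the Blaschke product
$$
p(z)=\frac{z(2z+1)}{z+2},
$$
and invariant under infinitely many M\"obius involutions, which are introduced one at a time. Distortion is controlled by the following standard fact.

\begin{lemma}\label{L:AW}
Let $R\ge2$ and let $\varphi\:\{|z|<R\}\to\hC$ be univalent. Then $\varphi|_{\D}$ extends to a $\lambda(R)$-quasiconformal homeomorphism of $\hC$, where $\lambda(R)=(R^2+3)/(R^2-3)\le7$.
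\end{lemma}
\no\emph{Proof.}
By the Kraus--Nehari inequality, the Schwarzian derivative of $\varphi$ has modulus at most $6R^2(R^2-|z|^2)^{-2}$. In $\D$ this is at most $6R^{-2}(1-|z|^2)^{-2}$, and the Ahlfors--Weill theorem~\cite{AW62} applies.
\qed\medskip

A \emph{configuration} consists of a finite set of M\"obius involutions and a non-empty family of Jordan domains with pairwise disjoint closures, again called \emph{holes}. We write $Z$ for the complement of the union of the holes. Consider the equivalence relation on $\hC$ generated by $z\sim p(z)$, and by $z\sim\iota(z)$ for the given involutions $\iota$. We write $[z]$ for the class of $z$, and $[C]$ for the union of the classes that meet a set $C$.

A domain $V\subseteq Z$ is \emph{free} if there is a family $\mathcal F_V$ of univalent maps $V\to\hC$, containing the identity and having pairwise disjoint images, such that
$$
[z]=\{\varphi(z):\varphi\in\mathcal F_V\}\quad\text{for all }z\in V.
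$$
Such a family is countable. Subdomains of $V$ are free, and no two distinct points of $V$ are equivalent. Let $U$ be the union of all free domains. We call its points \emph{free}.

For $K\ge10$, a configuration is $K$-\emph{admissible} if
\begin{enumerate}
\item[(C1)] $[Z]=Z$;
\item[(C2)] $U$ is dense in $Z$, and $Z\setminus U$ has measure zero;
\item[(C3)] the holes satisfy the hypotheses of Theorem~B with constant $K$.
\end{enumerate}
By (C1), the domains $\varphi(V)$, $\varphi\in\mathcal F_V$, lie in $Z$ and are free as well. We will use repeatedly that $(\log2)/2\pi>1/10$.

\begin{lemma}\label{L:Closed}
In an admissible configuration, if $C$ is a compact subset of a free domain $V$, then $U\setminus[C]$ is open.
\end{lemma}
\no\emph{Proof.}
Let $x\in U$ be the limit of points $\varphi_n(c_n)$, where $\varphi_n\in\mathcal F_V$ and $c_n\in C$. If some map occurs infinitely often, then $x\in[C]$. Otherwise we may take the maps $\varphi_n$ to be distinct. They omit a hole and have disjoint images, so a subsequence converges locally uniformly to a constant, which must be $x$. A free neighborhood of $x$ then contains distinct equivalent points $\varphi_n(c_1)$. This is impossible.
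\qed\medskip

\begin{lemma}\label{L:Start}
There is a $10$-admissible configuration with no involutions, in which the critical points of $p$ lie in holes.
\end{lemma}
\no\emph{Proof.}
The disc $\D$ is the basin of the fixed point $0$ of $p$, whose multiplier is $1/2$. It contains one critical point, $c=\sqrt3-2$. The orbit of $c$ stays in $(-1/2,0)$, so it is infinite and avoids $0$. The Koenigs function of $p$ induces a branched covering
$$
\pi\:\D\setminus[0]\to T=\C^*/\langle z\mapsto2z\rangle,
$$
whose fibers are the equivalence classes; see~\cite[\S8]{Mi06}. Its only critical value is $\pi(c)$. All its local degrees are at most two, since an orbit passes through $c$ at most once.

Let $\zeta$ be a coordinate that maps a small neighborhood of $\pi(c)$ onto $\{|\zeta|<4\}$, with $\zeta(\pi(c))=0$. As holes we take the components of $\pi^{-1}\{|\zeta|<1\}$, together with their images under $z\mapsto1/z$. The latter map commutes with $p$, so (C1) holds.

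Each component of $\pi^{-1}\{|\zeta|<4\}$ has a coordinate $w$ in which $\pi$ reads $\zeta=w$ or $\zeta=w^2$. So each hole is the image of $\D$ under a map univalent in $\{|w|<2\}$, and these maps have disjoint images. Lemma~\ref{L:AW} gives (C3).

Since $\pi$ is a covering over $T\setminus\{\pi(c)\}$, all points of $Z$ are free except those in $\dee\D$, in the countable set $[0]\cup[\infty]$, and on the boundaries of the holes. In particular, every hole is surrounded by a ring of free points. A disc that meets $Z$ either meets the boundary of a hole or lies in $Z$, and in both cases it contains free points. This gives (C2).
\qed\medskip

\begin{lemma}\label{L:Holes}
Given a $K$-admissible configuration and $\epsilon>0$, one can add holes to obtain a $K$-admissible configuration in which $Z$ has spherical area less than $\epsilon$.
\end{lemma}
\no\emph{Proof.}
Choose a M\"obius coordinate in which $\infty$ lies in a hole. For a disc $D\subseteq\C$, let $2D$ be the concentric disc of twice the radius.

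Suppose that $2D$ is free, and add the holes $\varphi(D)$, $\varphi\in\mathcal F_{2D}$. We call this \emph{opening} $D$. It preserves (C1). It preserves (C3) by Lemma~\ref{L:AW}, since the ring $\varphi(2D\setminus\bar D)$ separates $\varphi(D)$ from all other holes. By Lemma~\ref{L:Closed}, the points of $U\setminus[\bar D]$ remain free, and they have full measure in the new set $Z$. They are also dense in it. Indeed, a disc that meets the new set $Z$ either meets one of the rings $\varphi(2D\setminus\bar D)$, or else misses $[\bar D]$ and contains a point of $U$. Thus opening $D$ preserves $K$-admissibility.

Now cover $U$ by discs $V_1,V_2,\dots$, each with closure in a free domain. The sets
$$
U_k=V_k\setminus\bigcup_{l<k}[\bar V_l]
$$
are open by Lemma~\ref{L:Closed}. The sets $[U_k]$ are pairwise disjoint and cover almost all of $Z$.

By Vitali's theorem, every bounded open set contains finitely many disjoint discs $2D$ such that the discs $D$ fill an eighth of its area. Iterating this, we find discs $D_{k,1},D_{k,2},\dots$ that cover almost all of $U_k$ and satisfy
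$$
2D_{k,j}\subseteq U_k\setminus\bigcup_{i<j}\bar D_{k,i}.
$$
For any $N$, the discs $D_{k,j}$ with $k,j\le N$ can be opened one after another in lexicographic order, since $2D_{k,j}$ is still free when its turn comes. The sets $[D_{k,j}]$ cover almost all of $Z$. So for large $N$ the remaining area is less than $\epsilon$.
\qed\medskip

\begin{lemma}\label{L:Inv}
Given a $K$-admissible configuration, an open set $N$ that meets $Z$, and $\lambda>1$, one can add holes and one involution $\iota$ to obtain a $\lambda K$-admissible configuration. The involution can be chosen to map the complement of a closed disc in $N$ into that closed disc.
\end{lemma}
\no\emph{Proof.}
The symbols $Z$, $U$, $[\,\cdot\,]$ and $\mathcal F$ refer to the old configuration. By (C2) there is a free disc $V\subseteq N$. Take $R\ge2$ with $\lambda(R)\le\lambda$, and choose a M\"obius coordinate in which $V=\{|z|<R\}$. Put
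$$
\iota(z)=1/z,\qquad\D^*=\hC\setminus\bar\D,\qquad P=\hC\setminus[\bar\D].
$$
Then $[P]=P$, and $P$ contains the ring $V\setminus\bar\D$ and all the old holes.

A \emph{word} of length $k\ge1$ is an expression
$$
\psi=(\varphi_1\iota)(\varphi_2\iota)\cdots(\varphi_k\iota),\qquad\varphi_i\in\mathcal F_V,\quad\varphi_2,\dots,\varphi_k\ne\id.
$$
For $\varphi\ne\id$ we have $\varphi(V)\subseteq\hC\setminus V\subseteq\D^*$. So $\psi$ is a univalent map of the disc $\iota(V)\supseteq\overline{\D^*}$ into $Z$. We put $D_\psi=\psi(\D^*)$. We also allow the empty word, which stands for the identity, and for which $D_\psi=\hC$.

Each $D_\psi$ is the disjoint union of $\psi(P)$ and the closures of the sets $D_{\psi'}$, where $\psi'$ runs over the words that extend $\psi$ by one factor on the right. In particular, the sets $\psi(P)$ are pairwise disjoint. The non-empty words omit a fixed hole. So by Koebe's distortion theorem, $\psi(V\setminus\bar\D)$, and hence $\psi(P)$, occupies a fixed fraction of the area of $D_\psi$. The total area of the sets $D_\psi$ of length $k$ therefore tends to zero as $k\to\infty$. It follows that the sets $\psi(P)$ cover almost all of $\hC$.

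We add the involution $\iota$. As the new holes we take all sets $\psi(B)$, where $\psi$ is a word and $B$ is an old hole.

\smallskip
\emph{Condition} (C1). For $z\in P$, the new class of $z$ is
\begin{equation}\label{E:Class}
\bigcup_\psi\psi([z]).
\end{equation}
Indeed, all these points are equivalent to $z$ in the new relation. The set~\eqref{E:Class} is a union of old classes, because the old class of a point $\varphi_1(w)$ with $w\in\D$ is obtained by letting $\varphi_1$ range over $\mathcal F_V$. It is invariant under $\iota$, because applying $\iota$ to a word removes its first factor if $\varphi_1=\id$, and otherwise adds a first factor. It follows that the union of the new holes is a union of new classes.

\smallskip
\emph{Condition} (C2). By Lemma~\ref{L:Closed}, every point of $U\cap P$ lies in an old free domain $W\subseteq P$. By~\eqref{E:Class}, this domain is free in the new configuration, with the family $\{\psi\chi:\chi\in\mathcal F_W,\ \psi\text{ a word}\}$. So all points of the sets $\psi(U\cap P)$ are free in the new configuration. They have full measure in the complement of the new holes.

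To see that they are dense in it, let $W$ be a disc that meets this complement. If $W$ meets some $\dee D_\psi$, then it meets $\psi(V\setminus\bar\D)\subseteq\psi(U\cap P)$. Otherwise take the longest word $\psi$ with $W\subseteq D_\psi$, which exists by the area estimate. Then $W\subseteq\psi(P)$. The set $\psi^{-1}(W)$ is an open subset of $P$ that meets $Z$, and so it meets $U\cap P$.

\smallskip
\emph{Condition} (C3). By Lemma~\ref{L:AW}, every non-empty word agrees on $\D^*$ with a $\lambda$-quasiconformal homeomorphism of $\hC$. Hence the new holes are $\lambda K$-quasidiscs.

Write two distinct new holes as $\chi\psi(B)$ and $\chi\psi'(B')$, where $\chi$ is the longest common initial part of their words. If $\psi$ and $\psi'$ are both empty, then $\psi(B)$ and $\psi'(B')$ are distinct old holes. Otherwise we may assume that $\psi$ begins with a factor $\varphi\iota$. Then $\psi(B)\subseteq\varphi(\D)$, while $\psi'(B')$ misses $\varphi(V)$, so the two are separated by the ring $\varphi(V\setminus\bar\D)$. In both cases the ring between $\psi(B)$ and $\psi'(B')$ has modulus at least $1/K$. If $\chi$ is not empty, then both sets lie in $\D^*$, and applying $\chi$ divides this modulus by at most $\lambda$.
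\qed\medskip

\no\emph{Proof of Theorem~\ref{T:Ex}.}
Let $N_1,N_2,\dots$ be a base for the topology of $\hC$, and choose $\lambda_n>1$ with $\prod\lambda_n\le2$. We start with the configuration of Lemma~\ref{L:Start}. At stage $n$ we apply Lemma~\ref{L:Inv} to $N_n$ and $\lambda_n$, provided that $N_n$ meets the current set $Z$. We then apply Lemma~\ref{L:Holes} with $\epsilon=1/n$.

Every configuration obtained in this way is $20$-admissible, and holes are never removed or altered. Let $X$ be the complement of the union of all the holes. Then $X$ has measure zero, $p^{-1}(X)=X$, and $X$ is invariant under all the involutions.

Theorem~B gives a quasiconformal homeomorphism $\beta$ such that $S=\beta(X)$ is a Schottky set without tangency points. It has measure zero because $X$ does. The map $Q=\beta p\beta^{-1}$ is quasiregular of degree two, satisfies $Q^{-1}(S)=S$, and has its critical points in holes.

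By Theorem~A, for each of our involutions $\iota$ the map $\beta\iota\beta^{-1}$ agrees on $S$ with a M\"obius transformation. Let $G$ be the group generated by these transformations. It is discrete by Lemma~\ref{L:Disc}. If $N_n$ meets $X$, then the involution $\iota$ added at stage $n$ has the property that $z$ or $\iota(z)$ lies in $N_n$ for every $z\in X$. Hence every $G$-orbit in $S$ is dense in $S$. So $G$ is infinite, and its limit set, which is a non-empty closed invariant subset of $S$, equals $S$.
\qed\medskip

\section{Proof of Corollary~\ref{C:Carpet}}

\no
We first check that the components of $\Omega(G)$ satisfy the hypotheses of Theorem~B. They are Jordan domains with disjoint closures, and their diameters tend to zero~\cite{Wh58}. By the Ahlfors finiteness theorem they form finitely many orbits, and the stabilizer of a component $\Omega_1$ is a finitely generated group with limit set $\dee\Omega_1$. This stabilizer has two invariant components, so it is quasi-Fuchsian~\cite{Ma70}. Hence all components are quasidiscs with a common constant.

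Fix $\Omega_1$. Apply a quasiconformal map that takes $\hC\setminus\bar\Omega_1$ to the upper half-plane and conjugates the stabilizer to a Fuchsian group $\Gamma$ of finite covolume. The other components become uniform quasidiscs that are relatively compact in the half-plane and are permuted by $\Gamma$. It suffices to bound their hyperbolic diameters, for this bounds from below the moduli of the rings that separate them from the lower half-plane.

Choose a compact set $C$ whose $\Gamma$-orbit is the complement of a union of disjoint horodiscs at the cusps. The quasidiscs that meet $C$ have bounded hyperbolic diameters, because their chordal diameters tend to zero. A quasidisc that misses the orbit of $C$ lies in one of the horodiscs. We normalize this horodisc to be $\{\im z>1\}$, with $z\mapsto z+\tau$ in $\Gamma$, where $\tau>0$ takes only finitely many values. The quasidisc is bounded, so it is disjoint from its translate and contains no disc of Euclidean diameter greater than $\tau$. A bounded quasidisc contains a disc of diameter comparable to its own. So its Euclidean diameter is bounded, and hence so is its hyperbolic diameter.

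Theorem~B now gives a quasiconformal homeomorphism $\beta$ such that $S=\beta(\Lambda(G))$ is a Schottky set without tangency points. It has measure zero by Subsection~\ref{SS:KG}. By Theorem~A, the map $\beta$ conjugates the action of $G$ on its limit set to the action of a finitely generated subgroup $G'$ of the group $H$ of M\"obius transformations preserving $S$. The group $G'$ is discrete, and its orbits in $S$ are dense, so $\Lambda(G')=S$.

Let $f$ be a quasiregular map as in the statement. By Lemma~\ref{L:Match} and Proposition~\ref{P:Spread}, there is a quasiconformal homeomorphism $\Phi$ with $\Phi(S)=\Lambda(\tilde G)$. Depending on the direction of $f$, either $\Phi^{-1}f\beta^{-1}$ or $\beta f\Phi$ is a quasiregular map from a connected open subset of $S$ to $S$. By Theorem~\ref{T:Main}(i) it is the restriction of some $h\in H$. Thus $\Phi h\beta$, respectively $\beta^{-1}h\Phi^{-1}$, is the required extension of $f$.

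Finally, suppose that $\tilde G$ is finitely generated. As above, $\Phi^{-1}$ conjugates its action to that of a finitely generated subgroup $\tilde G'$ of $H$ with limit set $S$. The orbifolds $(\hC\setminus S)/G'$ and $(\hC\setminus S)/\tilde G'$ have finite area and cover $(\hC\setminus S)/H$. Hence $G'$ and $\tilde G'$ have finite index in $H$. Any two conjugates of them in $H$ therefore intersect in a subgroup of finite index in both, which proves the last assertion.
\qed

\begin{thebibliography}{BKM09}

\bibitem[Ag04]{Ag04} I.~Agol, \emph{Tameness of hyperbolic 3-manifolds}, preprint, arXiv:math/0405568.

\bibitem[Ah64]{Ah64} L.~V.~Ahlfors, \emph{Finitely generated Kleinian groups}, Amer. J. Math. 86 (1964), 413--429.

\bibitem[AW62]{AW62} L.~V.~Ahlfors, G.~Weill, \emph{A uniqueness theorem for Beltrami equations}, Proc. Amer. Math. Soc. 13 (1962), 975--978.

\bibitem[Bo11]{Bo11} M.~Bonk, \emph{Uniformization of Sierpi\'nski carpets in the plane}, Invent. Math. 186 (2011), 559--665.

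\bibitem[BKM09]{BKM09} M.~Bonk, B.~Kleiner, S.~Merenkov, \emph{Rigidity of Schottky sets}, Amer. J. Math. 131 (2009), 409--443.

\bibitem[CG06]{CG06} D.~Calegari, D.~Gabai, \emph{Shrinkwrapping and the taming of hyperbolic 3-manifolds}, J. Amer. Math. Soc. 19 (2006), 385--446.

\bibitem[Ca93]{Ca93} R.~D.~Canary, \emph{Ends of hyperbolic 3-manifolds}, J. Amer. Math. Soc. 6 (1993), 1--35.

\bibitem[HL26]{HL26} P.~Ha\"issinsky, Y.~Luo, \emph{Quasisymmetric universality, quasi-isometric classification and topological rigidity of Kleinian groups}, preprint, arXiv:2608.12287.

\bibitem[LV73]{LV73} O.~Lehto, K.~I.~Virtanen, \emph{Quasiconformal mappings in the plane}, 2nd ed., Springer, 1973.

\bibitem[LN24]{LN24} Y.~Luo, D.~Ntalampekos, \emph{Uniformization of gasket Julia sets}, preprint, arXiv:2411.17227.

\bibitem[Ma70]{Ma70} B.~Maskit, \emph{On boundaries of Teichm\"uller spaces and on Kleinian groups: II}, Ann. of Math. 91 (1970), 607--639.

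\bibitem[Me12]{Me12} S.~Merenkov, \emph{Planar relative Schottky sets and quasisymmetric maps}, Proc. London Math. Soc. 104 (2012), 455--485.

\bibitem[Me14a]{Me14a} S.~Merenkov, \emph{Local rigidity for hyperbolic groups with Sierpi\'nski carpet boundaries}, Compos. Math. 150 (2014), 1928--1938.

\bibitem[Me14b]{Me14b} S.~Merenkov, \emph{Local rigidity of Schottky maps}, Proc. Amer. Math. Soc. 142 (2014), 4321--4332.

\bibitem[Me26]{Me26} S.~Merenkov, \emph{On locally distinguishing Sierpi\'nski dynamical systems}, preprint, arXiv:2606.18505.

\bibitem[Mi06]{Mi06} J.~Milnor, \emph{Dynamics in one complex variable}, 3rd ed., Princeton University Press, 2006.

\bibitem[Wh58]{Wh58} G.~T.~Whyburn, \emph{Topological characterization of the Sierpi\'nski curve}, Fund. Math. 45 (1958), 320--324.

\end{thebibliography}

\end{document}
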